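# A short proof that the weighted Bergman and determinantal modules on the symmetrized bidisc are inequivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Deb, Hazra, Keshari and Misra proved that no determinantal Bergman module on the symmetrized bidisc is unitarily equivalent to a module given by a power of a weighted Bergman kernel. They deduced that no weighted Bergman metric on this domain is Kähler–Einstein. We give a short proof of these results and of the inequivalence within each family. On one disc, the determinantal kernel of weight $\lambda$ has the Bergman kernel of weight $\lambda+1$ as a factor. The first zero of this factor on the imaginary axis separates the kernels.

## 1. The theorem

Let
$$\mathbb G_2=\{u=(z_1+z_2,\,z_1z_2): |z_1|,|z_2|<1\}.$$
For $\lambda>0$, let $B^{(\lambda)}(u,v)$ be the weighted Bergman kernel of Misra, Shyam Roy and Zhang [8]. The case $\lambda=2$ is, up to a constant, the Bergman kernel found by Edigarian and Zwonek [7]. The kernel is holomorphic in $(u,\bar v)$, so it is determined by its diagonal, which is
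$$
B_\lambda(u)=\frac{P^{-\lambda}-Q^{-\lambda}}{2(Q-P)}>0, \tag{1}
$$
where
$$
P=(1-|z_1|^2)(1-|z_2|^2),\qquad Q=|1-z_1\bar z_2|^2=P+|z_1-z_2|^2 .
$$
The weighted Bergman metric and its determinant are
$$g^\lambda=(\partial_{u_i}\partial_{\bar u_j}\log B_\lambda)_{i,j=1}^2,\qquad \Delta_\lambda=\det g^\lambda .$$

An *analytic Hilbert module* is a reproducing kernel Hilbert space of holomorphic functions on which the coordinate multiplications are bounded and in which the polynomials are dense. Let $\mathcal W_\lambda$ be the set of $\eta>0$ for which $(B^{(\lambda)})^\eta$ is the kernel of such a module. The paper [1] studies two families of $\operatorname{Aut}(\mathbb G_2)$-homogeneous modules:

- $\mathbb A^{(\mu,\eta)}$, for $\mu>0$ and $\eta\in\mathcal W_\mu$, whose kernel has diagonal $B_\mu^\eta$;
- $\mathbb H^{(\lambda,\nu)}$, for $\lambda>0$ and $\nu\in\mathcal W_\lambda\cup\{0\}$, whose kernel has diagonal $\det(B_\lambda^{\nu+2}g^\lambda)=B_\lambda^{2\nu+4}\Delta_\lambda$.

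Its main theorem is part (i) below.

**Theorem A** ([1, Theorems 4.6, 4.5, 4.2 and Corollary 4.8]).

(i) *No $\mathbb H^{(\lambda,\nu)}$ is unitarily equivalent to any $\mathbb A^{(\mu,\eta)}$.*

(ii) *Within each family, distinct parameter pairs give unitarily inequivalent modules.*

(iii) *For no $\lambda>0$ is $g^\lambda$ Kähler–Einstein.*

We prove a local statement that does not require the kernels to be positive definite. Write $K\sim L$ if $\log(K/L)$ is pluriharmonic near the origin, that is, if the line bundle metrics $K$ and $L$ have the same curvature there.

**Theorem B.** *Let $\lambda,\mu>0$.*

(a) *If $a\ge1$ and $\eta>0$, then $B_\lambda^a\Delta_\lambda\not\sim B_\mu^\eta$.*

(b) *If $a,c\in\mathbb R$ and $B_\lambda^a\Delta_\lambda\sim B_\mu^c\Delta_\mu$, then $(\lambda,a)=(\mu,c)$.*

(c) *If $\nu,\eta>0$ and $B_\lambda^\nu\sim B_\mu^\eta$, then $(\lambda,\nu)=(\mu,\eta)$.*

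This contains the inequivalence of line bundles in [1, Remark 4.7], which is the case $a,c\ge4$.

**Previous work.** For $\lambda=2$, the metric was computed by Trybuła [9] and by Cho and Yuan [3], who observed that it is not Kähler–Einstein. Das and Hazra [6] prove analogues of Theorem A for other kernels, on the bidisc.

The only proof of Theorem A that I know is the one in [1]. It computes the curvature matrix at the points $(r,0)$ and transports its determinant by automorphisms. It then derives three equations for the parameters: one from an expansion along $z_1=z_2$, one from a boundary limit of second derivatives of $\log\Delta_\lambda$, and one from a Taylor coefficient along $z_1=-z_2$. Elimination leaves a quadratic with no positive root.

**What is new.** The contribution is the proof, and the wider range of exponents is a by-product. We compute on the disc $u_1=0$, where $g^\lambda$ is diagonal, and find that the continued determinant has its first zero at an explicit point, and that this zero is simple. Its position and order replace the three equations and the elimination. The proof needs no curvature transformation law and no computation of the Ricci curvature. It uses no result of [1].

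Two ingredients have precedents. The disc $u_1=0$ appears in the last step of the proof in [1], and imaginary values of its parameter are used in [1, Theorem 3.9] to find zeros of $B^{(\lambda)}$ for $\lambda>2$. Continuing a Kähler potential off the diagonal goes back to Calabi [2].

The paper [1] also gives general criteria for homogeneity in terms of a fundamental set. We do not need them, but the appendix proves them directly for completeness.

## 2. The metric on the disc $u_1=0$

Define
$$
b_\lambda(x)=\frac{(1-x)^{-2\lambda}-(1+x)^{-2\lambda}}{8x},\qquad
h_\lambda(x)=\frac1{4x^2}\Big(x\frac d{dx}\Big)^2\log b_\lambda(x),
$$
with principal powers. By the binomial series,
$$
b_\lambda(x)=\frac\lambda2\Big(1+\frac{(\lambda+1)(2\lambda+1)}3\,x^2+\cdots\Big) \tag{2}
$$
is even and has nonnegative Taylor coefficients. Hence $h_\lambda$ is holomorphic near $0$, with $h_\lambda(0)=(\lambda+1)(2\lambda+1)/3$.

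**Lemma 1.** *At the point $(0,u_2)$, with $x=|u_2|<1$,*
$$
B_\lambda=b_\lambda(x),\qquad
g^\lambda=\operatorname{diag}\Big(\frac\lambda2\,\frac{b_{\lambda+1}(x)}{b_\lambda(x)},\ h_\lambda(x)\Big).
$$

*Proof.* By continuity we may assume $x>0$. Fix $z$ with $-z^2=u_2$, so that $|z|^2=x$, and put $z_1=p+z$, $z_2=p-z$. The resulting holomorphic curve $p\mapsto(2p,\,p^2-z^2)$ passes through $(0,u_2)$ at $p=0$ with velocity $(2,0)$. Along it,
$$
P=(1-x-|p|^2)^2-(p\bar z+\bar pz)^2,\qquad
B_\lambda=\frac{P^{-\lambda}-(P+4x)^{-\lambda}}{8x}.
$$
At $p=0$ we have $P=(1-x)^2$, $P+4x=(1+x)^2$, $\partial_pP=0$ and $\partial_p\partial_{\bar p}P=-2$. Therefore, at $p=0$,
$$
B_\lambda=b_\lambda(x),\qquad \partial_pB_\lambda=0,\qquad
\partial_p\partial_{\bar p}B_\lambda=2\lambda\, b_{\lambda+1}(x).
$$
This gives $4g^\lambda_{1\bar1}=2\lambda b_{\lambda+1}/b_\lambda$. It also shows that $\partial_{u_1}\log B_\lambda$ vanishes on the whole disc, so $g^\lambda_{1\bar2}=0$ there. Finally, $\partial_{u_2}\partial_{\bar u_2}$ acts on functions of $x=|u_2|$ as $\frac1{4x^2}(x\frac d{dx})^2$, so $g^\lambda_{2\bar2}=h_\lambda$. ∎

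On this disc, then, $B_\mu^\eta$ restricts to $b_\mu^\eta$, and $B_\lambda^a\Delta_\lambda$ restricts to
$$
k_{\lambda,a}=\tfrac\lambda2\,b_\lambda^{a-1}\,h_\lambda\,b_{\lambda+1}. \tag{3}
$$

## 3. The first zero

Put $x=i\tan(t/2)$ with $|t|<\pi$. This point may lie outside the unit disc, which is harmless because we are only continuing elementary functions of $x$. Since $1\pm x=e^{\pm it/2}/\cos(t/2)$,
$$
b_\lambda=\cos^{2\lambda+2}(t/2)\,\frac{\sin\lambda t}{2\sin t}. \tag{4}
$$

**Lemma 2.** *Let $T=\pi/(\lambda+1)$ and $a\in\mathbb R$. As a function of $t$, $k_{\lambda,a}$ is real analytic on $[0,T]$, is positive on $[0,T)$, and has a simple zero at $T$.*

*Proof.* Note that $T<\pi$. By (4), $b_{\lambda+1}$ has all the stated properties, and $b_\lambda$ is analytic and positive on $[0,T]$. Thus $h_\lambda$ is analytic on $[0,T]$, and it is positive at $0$ by (2). By (3), it remains to show that $h_\lambda>0$ on $(0,T]$.

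We have $x\frac d{dx}=\sin t\,\frac d{dt}$, so (4) gives
$$
\begin{aligned}
x\frac d{dx}\log b_\lambda
&=(\lambda+1)(\cos t-1)+\lambda\sin t\cot\lambda t-\cos t\\
&=\lambda\,\frac{\sin((\lambda+1)t)}{\sin\lambda t}-(\lambda+1).
\end{aligned}
$$
Differentiating once more and using $x^2=-\tan^2(t/2)$, we get
$$
h_\lambda=\frac{\lambda\sin t}{4\tan^2(t/2)\sin^2\lambda t}\;W(t),
$$
where
$$
W(t)=\lambda\sin((\lambda+1)t)\cos\lambda t-(\lambda+1)\cos((\lambda+1)t)\sin\lambda t .
$$
Now $W(0)=0$, and $W'(t)=(2\lambda+1)\sin((\lambda+1)t)\sin\lambda t>0$ on $(0,T)$. Hence $W>0$ on $(0,T]$. ∎

**Proof of Theorem B.** A radial harmonic function on a disc is constant. So if two of the functions in the theorem are related by $\sim$, their restrictions to $u_1=0$ are proportional for small $x\ge0$. By the identity theorem, they are then proportional for all small complex $x$.

(a) Suppose that $k_{\lambda,a}=C\,b_\mu^\eta$ near $x=0$, where $C>0$. By (4) and Lemma 2, this identity persists along $x=i\tan(t/2)$ for
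$$0\le t<\min(T,\pi/\mu).$$
If $T\ne\pi/\mu$, exactly one side tends to zero at the right endpoint, which is impossible. Hence $\mu=\lambda+1$. Comparing the orders of vanishing at $T$ gives $\eta=1$.

We can now cancel $b_{\lambda+1}$ in (3), and obtain
$$h_\lambda=\frac{2C}{\lambda}\,b_\lambda^{1-a}.$$
This holds near $x=0$, hence on the real interval $[0,1)$. There $b_\lambda\ge\lambda/2$ by (2). Since $a\ge1$, it follows that $h_\lambda\le M$ on $[0,1)$ for some constant $M$. Thus
$$
x\,(\log b_\lambda)'(x)=\int_0^x4s\,h_\lambda(s)\,ds\le 2Mx^2 ,
$$
so $b_\lambda$ is bounded on $[0,1)$. But $b_\lambda(x)\to\infty$ as $x\to1$, a contradiction.

(b) Suppose that $k_{\lambda,a}=C\,k_{\mu,c}$ near $x=0$. By Lemma 2, the first positive zeros in $t$ of the two sides are $\pi/(\lambda+1)$ and $\pi/(\mu+1)$. Hence $\lambda=\mu$. Then $b_\lambda^{a-c}$ is constant, so $a=c$.

(c) The hypothesis gives $\nu g^\lambda(0)=\eta g^\mu(0)$. By Lemma 1 and (2),
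$$
g^\lambda(0)=(\lambda+1)\operatorname{diag}\Big(\frac12,\ \frac{2\lambda+1}3\Big). \tag{5}
$$
The ratio of the diagonal entries gives $\lambda=\mu$, and then $\nu=\eta$. ∎

## 4. Proof of Theorem A

The passage from modules to curvature is standard [4, 5], and we include the argument. Let $U:\mathcal H\to\mathcal H'$ be a unitary module map between two of our modules, with kernels $K$ and $K'$. Suppose that the polynomials are dense in $\mathcal H$, and put $F=U1$. Then $Uf=Ff$ for polynomials $f$. This extends to all $f\in\mathcal H$ because point evaluations are continuous. Summing over an orthonormal basis gives
$$K'(u,u)=|F(u)|^2K(u,u).$$
Both kernels are positive at the origin, so $F(0)\neq0$ and their diagonals are related by $\sim$.

Polynomials are dense in $\mathbb A^{(\mu,\eta)}$ by the definition of $\mathcal W_\mu$. So (i) follows from Theorem B(a) with $a=2\nu+4$, and (ii) for the family $\mathbb A$ follows from Theorem B(c).

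Part (ii) for the family $\mathbb H$ follows from Theorem B(b), because polynomial density is automatic there. Indeed, expand the kernel as $K(\cdot,v)=\sum_\alpha f_\alpha\bar v^\alpha$ near $v=0$. The vectors $f_\alpha$ represent the Taylor coefficients at $0$, so they span a dense subspace. By (1) and polarization, $K$ is unchanged when a rotation $(u_1,u_2)\mapsto(\tau u_1,\tau^2u_2)$, $|\tau|=1$, is applied to both variables. Hence
$$f_\alpha(\tau u_1,\tau^2u_2)=\tau^{\alpha_1+2\alpha_2}f_\alpha(u),$$
and each $f_\alpha$ is a polynomial. Since $f_0$ is a nonzero constant, the module also contains all polynomials.

For (iii), the Einstein equation says that $\Delta_\lambda\sim B_\lambda^c$ for some real $c$. Then $B_\lambda^a\Delta_\lambda\sim B_\lambda^{a+c}$ for every $a$. Taking $a=1+|c|$ contradicts Theorem B(a). ∎

**Remark 1.** Some restriction on $a$ is necessary in Theorem B(a). We have $B_1=1/(2PQ)$, so in the coordinates $z_1,z_2$ the complex Hessian of $\log B_1$ has entries $(1-z_i\bar z_j)^{-2}$. Its determinant is $P^{-2}-Q^{-2}$. Dividing by the squared modulus $Q-P$ of the Jacobian gives $\Delta_1=2B_2$. Thus the case $(\mu,\eta)=(\lambda+1,1)$ singled out in the proof does occur when $\lambda=1$ and $a=0$.

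**Remark 2.** The statement of [1, Lemma 4.3] has a factor $B^{(\lambda+2)}$ where (3) has weight $\lambda+1$. The correct weight is $\lambda+1$, as in an intermediate formula in the proof of that lemma. As a check, (5) gives $\Delta_2(0)=15/2$, in agreement with [3].

## Appendix. The fundamental set criteria

Let a group $G$ act by biholomorphisms on a bounded domain $\Omega\subset\mathbb C^m$, and let $\Lambda$ contain exactly one point of each orbit. An analytic Hilbert module $(\mathcal H,K)$ on $\Omega$ is *homogeneous* if for each $g\in G$ there is a unitary $U_g$ with $U_g(z_if)=g^i\,U_gf$ for all $i$ and $f$. Here $g^i$ is the $i$th coordinate of $z\mapsto gz$.

A *projective cocycle* is a family of zero-free holomorphic functions $J_g$ such that $J_{gh}=m(g,h)(J_g\circ h)J_h$, with constants $m(g,h)$ of modulus one. Put $\kappa(z)=K(z,z)>0$ and $\omega=\partial\bar\partial\log\kappa$.

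**Proposition** ([1, Theorems 2.5 and 2.10]). *The following are equivalent.*

1. *$\mathcal H$ is homogeneous.*
2. *Some projective cocycle satisfies $\kappa(z)=|J_g(z)|^2\kappa(gz)$ for all $z\in\Lambda$ and $g\in G$.*
3. *$g^*\omega=\omega$ on $\Omega$ for all $g\in G$.*
4. *$g^*\omega=\omega$ at $z$ whenever $z\in\Lambda$ and $gz\ne z$.*

The stabilizer conditions in [1] are the cases $gz=z$ of statements 2 and 3. In the proof below, a normalization at one point replaces the irreducibility lemma and the existence theorem for projective representations used in [1]. The step 3 ⇒ 1 is the classical rigidity argument [2, 4, 5].

*Proof.* 1 ⇒ 2. Put $J_g=U_g1$. As in Section 4, $U_gf=J_g\cdot(f\circ g)$, so
$$K(z,w)=J_g(z)\,K(gz,gw)\,\overline{J_g(w)}. \tag{6}$$
Fix $o\in\Omega$, and multiply $U_g$ by a scalar of modulus one so that $J_g(o)=(\kappa(o)/\kappa(go))^{1/2}$. By (6), the holomorphic functions $J_{gh}$ and $(J_g\circ h)J_h$ are zero-free and have equal modulus. Their ratio is therefore a constant $m(g,h)$ of modulus one.

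This cocycle has the further properties required in [1]. We have $J_1=1$, and associativity gives the multiplier identity for $m$. If the action is Borel, then (6) with $w=o$ shows that $J_g(z)$ is Borel in $g$ whenever $K(z,o)\ne0$. Such $z$ are dense, so continuity in $z$ makes $J$ jointly Borel, and then $m$ is Borel too.

2 ⇒ 3. For $w=hz$ with $z\in\Lambda$,
$$\frac{\kappa(w)}{\kappa(gw)}=\Big|\frac{J_{gh}(z)}{J_h(z)}\Big|^2=|J_g(w)|^2 .$$
Apply $\partial\bar\partial\log$ to the two outer terms.

3 ⇒ 1. On a ball $V\subset\Omega$ we can write $\kappa=|J_g|^2\,(\kappa\circ g)$ with $J_g$ holomorphic and zero-free. Polarization gives (6) on $V\times V$. Hence the map
$$K(\cdot,w)\mapsto\overline{J_g(w)}\,K(\cdot,gw),\qquad w\in V,$$
preserves inner products. Both families have dense span, so the map extends to a unitary. Its adjoint $U_g$ satisfies $U_gf=J_g\cdot(f\circ g)$ on $V$. Thus $U_g(z_if)=g^iU_gf$ on $V$, and therefore on $\Omega$.

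3 ⇔ 4. One direction is trivial. Assume 4, and let $gw\neq w$. Write $w=hz$ with $z\in\Lambda$, choosing $h=1$ if $w\in\Lambda$ and $h=g^{-1}$ if $gw\in\Lambda$. Each of $h$ and $gh$ either is the identity or moves $z$. So $h^*g^*\omega=\omega=h^*\omega$ at $z$, which gives $g^*\omega=\omega$ at $w$. Such points $w$ are dense unless $g$ acts trivially, and 3 follows by continuity. ∎
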